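\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\sc Distribution-free significance for hierarchical clustering}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Every data set yields a dendrogram, and one would like to know which branches separate individuals that really differ. We give finite sample guarantees for arbitrary clustering algorithms, assuming only that the features are independent or weakly dependent. The algorithm is rerun on random subsets of the features. For independent features and half-samples, the probability that a hierarchy which splits a population has resampling support $1-\delta$ or more is at most $8\delta$. This holds for every sample size, dimension and marginal distribution, with the hierarchy selected from the data. Under weak dependence the bound is a power of $\delta$. We also control errors clade by clade, and turn the disagreement between reruns into a confidence bound on the number of misplaced individuals. These guarantees preserve sharp recovery thresholds and minimax error exponents. In a two-group model we find the second order price of distribution-free significance at small levels, and show that resampling attains it.

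\section{Introduction}

Hierarchical clustering is often the first analysis applied to high dimension low sample size (HDLSS) data. Since it divides homogeneous and heterogeneous samples alike, its output needs an error guarantee. A strong one is that, with probability $1-\alpha$, no reported cluster at any level separates two members of the same population. We show that this can be obtained for any algorithm, without a model for the noise, and from hardly more data than the algorithm needs to find the clusters.

Valk and Cybis (2018) pursued this goal with a non-parametric method, UHClust, which recursively maximizes a U-statistic over bipartitions. Its calibration treats the statistics of different bipartitions as independent, and its later tests are applied to groups chosen from the same data. Their simulations give size $0.49$ at nominal level $0.05$ for 100 individuals and 500 features. The competing SigClust tests (Liu et al., 2008; Kimes et al., 2017) simulate from a fitted Gaussian.

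Later work has obtained exact results from more specific models. Gao, Bien and Witten (2024) test a selected pair of clusters in Gaussian data with known covariance. Chen and Gao (2026) allow any algorithm and any unknown covariance, when the tested individuals outnumber the features. Data thinning (Neufeld et al., 2024) requires a parametric family. Confidence sets for partitions are available within block models (Kleijn and van Waaij, 2021). Outside parametric models, Aw, Spence and Song (2024) test the global null of exchangeability, and Vogt and Schmid (2017) control errors asymptotically when the clustering is already consistent. Hur, Nath and Allen (2026) give conformal sets for single labels, and Meil\u{a} and Zhang (2021) certify closeness to the optimum of a loss.

In practice clusters are more often judged by resampling the features and recording how often they reappear. This is the bootstrap or jackknife support of Felsenstein (1985), which underlies pvclust (Suzuki and Shimodaira, 2006). Its interpretation as a confidence level is asymptotic (Efron, Halloran and Holmes, 1996). We prove that support can be calibrated in finite samples, after selection.

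The proof builds on the observation of Ben-David, von Luxburg and P\'al (2006) that symmetry causes instability. A hierarchy that splits a population has a relabelled copy that is equally likely to be supported. By reverse hypercontractivity (Borell, 1982; Mossel, Oleszkiewicz and Sen, 2013), the data sets that support the two copies share many subsamples, on which the algorithm cannot agree with both. Related ideas are the use of half-samples under symmetry (Hartigan, 1969), the pair counting behind the jackknife+ (Barber et al., 2021), and the release of an answer only when it is stable (Dwork and Lei, 2009).

The paper proceeds as follows. Sections 2.1 and 2.2 set out the model. Section 2.3 calibrates the support of a hierarchy and of its clades. Section 2.4 bounds the number of misplaced individuals when exact agreement is out of reach, and Section 2.5 gives the resulting procedure. Section 3 evaluates its power analytically, and Section 4 treats Gaussian mixtures and networks. Proofs are in the supplementary material at the end.

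\section{Methods}

\subsection{Populations, hierarchies and support}

Let $X$ be an $n\times L$ array with law $\mu$. Rows are individuals and columns are features. Entries lie in standard Borel spaces, so a feature may be a number, a category or a whole chromosome. Permutations of $[n]$ act on the rows.

Write $i\sim j$ if exchanging rows $i$ and $j$ preserves $\mu$. This is an equivalence relation, and its classes are the \emph{populations}. For independent rows, $i\sim j$ means that the two rows have the same law. The number and sizes of the populations are unrestricted. Let $\Gamma$ be the group of permutations that map each population to itself. Every $\sigma\in\Gamma$ preserves $\mu$.

A \emph{hierarchy} $H$ is a family of subsets of $[n]$ of size at least two, called \emph{clades}, any two of which are nested or disjoint. Dendrograms, pruned dendrograms and partitions are examples. An outlier is reported through a clade that omits it. A clade is \emph{false} if it contains some but not all members of a population, and $H$ is \emph{faithful} if it has no false clade. Faithfulness does not say that a clade is homogeneous, and it does not constrain the order in which distinct populations are joined.

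Fix $\eps\in(0,1)$, and let $S\subset[L]$ be obtained by deleting each feature independently with probability $\eps$. An \emph{algorithm} $\A$ is any measurable, possibly randomized, rule that receives $S$ and the columns $X_S$ and returns a hierarchy. We require only that $\A(\sigma x_S)$ and $\sigma\A(x_S)$ have the same law for every permutation $\sigma$. Any method, including UHClust, has this property if its input rows are shuffled and the shuffle is undone on the output. The \emph{support} of a set $\HH$ of hierarchies is
\[
Q(x,\HH)=\P\{\A(x_S)\in\HH\}.
\]
The support of a clade is that of the set of hierarchies containing it.

\subsection{Weakly dependent features}

Dependence between features must be restricted in some way, since otherwise any mixture could be regarded as a single population. For $\kappa\ge1$, let $\M_\kappa$ be the class of laws $\mu$ such that
\begin{equation}\label{dep}
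\E_S\,\KL(\nu_S\|\mu_S)\le(1-\eps/\kappa)\,\KL(\nu\|\mu)\qquad\text{for all laws $\nu$ and all }\eps\in(0,1),
\end{equation}
where $\nu_S,\mu_S$ are the marginals on the features in $S$. Thus deleting a fraction $\eps$ of the features destroys at least a fraction
\[
\gamma=\eps/\kappa
\]
of any information. This is an approximate Shearer inequality (Caputo, Menz and Tetali, 2015). It is known, for example, for lattice spin systems with strong spatial mixing (Caputo and Parisi, 2021). The next facts are standard in that literature; see Caputo and Salez (2024) and Caputo, Chen and Parisi (2025).

\begin{proposition}\label{class}\rm
(a) $\M_1$ is the class of laws with independent features.
(b) If the rows are independent and each row law satisfies \eqref{dep}, then $\mu\in\M_\kappa$.
(c) Condition \eqref{dep} holds for a Gaussian vector whose covariance has condition number at most $\kappa$, and for any coordinatewise transformation of it.
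\end{proposition}

Proof: See supplementary Section S1.

In particular, each population may have its own Gaussian copula, of condition number at most $\kappa$, and its own marginals. No moments are required.

\subsection{Significance of a hierarchy and of its clades}

Define
\[
\psi(\delta)=\begin{cases}4(2\delta)^{\eps/(1-\eps)}&\text{if }\kappa=1\text{ and }\eps\le1/2,\\ 3(2\delta)^{\gamma/4}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{whole}\rm
For all $n$ and $L$, every algorithm, every $\mu\in\M_\kappa$ and every $\delta\in(0,1)$,
\[
\mu\{\text{some unfaithful hierarchy has support at least }1-\delta\}\le\psi(\delta).
\]
For independent features and $\eps=1/2$ the bound is $8\delta$.
\end{theorem}

Proof: See supplementary Section S3.

No factor is paid for the number of possible hierarchies. The constant 8 cannot be replaced by one below 4. To see this, take $n=3$, let the first feature be $(\xi,-\xi,0)$ with a fair sign $\xi$, and let the others equal $(0,0,1)$. Join the individual marked by the constant features to whichever other individual has the larger first feature, choosing at random if that feature is deleted. An unfaithful hierarchy then always has support tending to $3/4$ as $L\to\infty$.

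Often only part of a dendrogram is stable, and one wants to keep the well supported clades.

\begin{theorem}\label{clades}\rm
Let $\mu\in\M_\kappa$ and $0<\delta<1/2$. Let $V_\delta$ count the false clades with support at least $1-\delta$, and let $V$ count the false clades in one run $\A(X_S)$. Then
\[
\E V_\delta\le4(2\delta)^{\gamma^2/8}\,\E V.
\]
If $\kappa=1$, $\eps=1/2$ and $\delta\le1/20$, then $\E V_\delta\le2\sqrt\delta\,\E V$.
\end{theorem}

Proof: See supplementary Section S3.

Since $V$ is at most the number of clades returned, this controls the family-wise error rate at any chosen level. The bounds for stability selection (Meinshausen and B\"uhlmann, 2010; Shah and Samworth, 2013) have a similar form, but their gain comes from assuming that false items are rarely selected. No such assumption is made here.

\subsection{Counting misplaced individuals}

When populations overlap, every algorithm makes mistakes and exact agreement between runs is rare. For $I\subset[n]$, let $H|_I$ consist of the sets $C\cap I$, $C\in H$, of size at least two. Let $d(H,H')$ be the least number of individuals whose removal makes the two restrictions equal. This is a metric, and $\B(H,r)$ denotes its closed ball. Let $s(H)$ be the least number of individuals whose removal, from the clades and from the populations, leaves no false clade. Then
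\begin{equation}\label{lip}
|s(H)-s(H')|\le d(H,H'),
\end{equation}
and $s(H)=0$ exactly when $H$ is faithful. Our most general result bounds the unobservable error $s(H)$ by the observable spread of the reruns.

\begin{theorem}\label{count}\rm
Let $\mu\in\M_\kappa$ and $\alpha\in(0,1)$, and let the algorithm be arbitrary. With probability at least $1-\alpha$, simultaneously for all hierarchies $H$ and integers $r\ge0$,
\[
Q(X,\B(H,r))\ge1-\delta\quad\Longrightarrow\quad s(H)\le\Lambda r.
\]
One may take

(a) $\Lambda=48$ and $\delta=\alpha/16$, if $\kappa=1$ and $\eps=1/2$;

(b) $\Lambda=2400/\gamma$ and $\delta=(\alpha\gamma/800)^{13/\gamma}$, in all cases.
\end{theorem}

Proof: See supplementary Section S4.

The constants in (b) are too large for practical use. What matters is that they do not depend on $n$, $L$, the populations or the algorithm. The theorem also gives a lower confidence bound on the number of populations: there are at least $k$ if $H$ has $k$ disjoint clades of size at least $\Lambda r+2$.

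\subsection{The significance procedure}

Supports are estimated from $N$ independent runs.

\begin{center}
\begin{tabular}{l}
\hline
{\bf Algorithm}: Significance of a hierarchy by feature deletion\\
\hline
{\bf Input}: Data $X$, algorithm $\A$, parameters $\eps,\kappa,N$\\
{\bf Output}: A hierarchy, a $p$-value and an error bound\\
1: Choose $H_0$ from the data by any rule\\
2: Draw fresh sets $S_1,\dots,S_N$ and compute $H_b=\A(X_{S_b})$\\
3: Set $D=\#\{b:H_b\ne H_0\}$ and $\hat r=\max_b d(H_0,H_b)$\\
4: {\bf Return} $H_0$, \ $\hat p=\psi\big((D+1)/(N+1)\big)$, \ $\hat s=\Lambda\hat r$\\
\hline
\end{tabular}
\end{center}

\begin{proposition}\label{mc}\rm
For $\mu\in\M_\kappa$, $\alpha\in(0,1)$ and $(\Lambda,\delta)$ as in Theorem \ref{count},
\[
\P(H_0\text{ is unfaithful},\ \hat p\le\alpha)\le\alpha,\qquad \P(s(H_0)>\hat s)\le\alpha+(1-\delta)^N.
\]
\end{proposition}

Proof: See supplementary Section S5.

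For independent features, a hierarchy reproduced on all of 159 half-samples is therefore significant at the 5\% level. For dependent features a finite sample statement needs an upper bound on $\kappa$. Strong latent factors that vary within a population make $\kappa$ large, and the bounds are then uninformative.

\section{Power}

A procedure that returns a hierarchy or abstains is \emph{honest at level $\alpha$} over $\M_\kappa$ if, under every law in $\M_\kappa$, it returns an unfaithful hierarchy with probability at most $\alpha$. From now on $H_0$ is one further run of $\A$. The \emph{unanimity rule} returns $H_0$ if $D=0$ and abstains otherwise. By Proposition \ref{mc} it is honest at level $\psi(1/(N+1))$.

\subsection{Comparison with estimation}

Consider a sequence of families of laws, each closed under relabelling of the individuals, with targets satisfying $H^*(\sigma\mu)=\sigma H^*(\mu)$. Suppose each feature is observed independently with probability $u$. Call the target \emph{recoverable at rate $u$} if some procedure returns it with worst-case probability tending to one. Call it \emph{certifiable at rate $u$} if the procedure can also be made honest at a level tending to zero over $\M_\kappa$, for every fixed $\kappa$.

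\begin{theorem}\label{free}\rm
(a) Under any law and for any hierarchy $H^*$,
\[
\P(H_0=H^*,\,D=0)\ge1-(N+1)\,\P(\A(X_S)\ne H^*),\qquad \E\hat s\le\Lambda(N+1)\,\E\,d(\A(X_S),H^*).
\]
(b) A target that is recoverable at rate $u\in(0,1)$ is certifiable at every rate $u'\in(u,1]$. The number of calls to the recovery procedure may grow arbitrarily slowly.
\end{theorem}

Proof: See supplementary Section S5.

The number of runs needed for a given level depends only on that level, $\eps$ and $\kappa$. The expected confidence bound is thus within a constant factor of the algorithm's own risk on the subsample. By (b), the critical amounts of data for recovery and for certification agree to first order, also among polynomial time procedures.

\subsection{The price of significance}

At second order there is a price. Let $n\to\infty$ through even values, with $L/\log n\to\infty$. For $z\in\{-1,1\}^n$ with $\sum z_i=0$, let $\P_z$ have independent rows
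\[
X_i\sim N(z_i\theta v,I_L),\qquad v=L^{-1/2}(1,\dots,1),\qquad\theta=\sqrt{2\log n}+t,
\]
where $t\ge0$ is fixed. Let $H_z$ be the partition defined by $z$, and let $\bar\Phi$ be the standard normal tail. The \emph{sorting algorithm} splits the individuals into equal halves by their row sums. On the full data it recovers $H_z$ with probability tending to one for every $t\ge0$, since $n\bar\Phi(\theta)\to0$.

\begin{theorem}\label{price}\rm
Fix $\alpha\in(0,1)$ and $\kappa\ge1$.

(a) Every procedure $\hat H$ that is honest at level $\alpha$ over $\M_\kappa$ satisfies
\[
\limsup_{n\to\infty}\ \min_z\P_z(\hat H=H_z)\le\frac{\alpha}{2\bar\Phi(t/\sqrt\kappa)^2}.
\]

(b) Suppose that $t^2>4\kappa\log(3/\alpha)$, or that $\kappa=1$ and $t^2>\log(4/\alpha)$. Apply the unanimity rule to the sorting algorithm with $\eps=t/\sqrt{2\log n}$. For a suitable $N=n^{o(1)}$ it is honest at level $\alpha$ over $\M_\kappa$, and it returns $H_z$ with probability tending to one.
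\end{theorem}

Proof: See supplementary Section S6.

For independent features, the critical $t$ lies between $\bar\Phi^{-1}(\sqrt{\alpha/2})$ and $\sqrt{\log(4/\alpha)}$. Both are asymptotic to $\sqrt{\log(1/\alpha)}$ as $\alpha\to0$. Feature deletion is therefore optimal at second order, including the leading constant. For general $\kappa$ the critical $t$ has order $\sqrt{\kappa\log(1/\alpha)}$ at small levels.

\section{Applications}

\subsection{High dimensional Gaussian mixtures}

Consider $K$ populations of equal size with laws $N(m_k,I_L)$, where $K$ is fixed. Put $\Delta=\min_{k\ne l}\|m_k-m_l\|$ and
\[
\bar\Delta^2=4\left(1+\sqrt{1+\frac{KL}{n\log n}}\right)\log n .
\]
Fix $c\in(0,1)$. Chen and Yang (2021) show that a semidefinite program recovers the partition with probability tending to one if $\Delta^2\ge(1+c)\bar\Delta^2$. At $\Delta^2\le(1-c)\bar\Delta^2$, no estimator does so uniformly over nearly equal sizes.

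Suppose that $\Delta^2\ge(1+c)\bar\Delta^2$ and that no feature dominates, in the sense that $\|m_k-m_l\|_\infty=o(\|m_k-m_l\|)$. By Chebyshev's inequality, deletion multiplies each squared separation by $1-\eps+o_P(1)$. It also lowers the dimension. If $(1-\eps)(1+c)>1$, the program therefore succeeds on $X_S$. By Theorem \ref{free}(a), a constant number of runs certifies the partition with probability tending to one. The guarantee holds over all of $\M_\kappa$, so it survives if the data are not Gaussian or $K$ is wrong.

Below this threshold, take two populations $N(\pm m,I_L)$ and suppose $R=\|m\|^2/\sqrt{\|m\|^2+L/n}\to\infty$. Ndaoud (2022) shows that the minimax expected number of errors is $n\exp\{-(1+o(1))R^2/2\}$, and that it is attained in polynomial time. If $\|m\|_\infty=o(\|m\|)$, then with probability tending to one each of the $N+1$ subsamples has its ratio $R$ reduced by a factor no smaller than $1-2\eps$. Take $\eps$ small and apply Markov's inequality given the subsamples. Then
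\[
\hat s\le n\exp\{-(1-c)R^2/2\}
\]
with probability tending to one. A distribution-free confidence bound thus comes arbitrarily close to the Gaussian minimax exponent.

\subsection{Communities in networks}

For a random graph, let the features be the edge indicators and let permutations relabel the vertices. Deleted pairs are recorded as non-edges. The proofs for general $\kappa$ use the action of $\Gamma$ only through three facts: it preserves $\mu$, it commutes with the Gibbs sampler, and $Q(\sigma x,\sigma\HH)=Q(x,\HH)$. All three still hold. Hence the bound $3(2\delta)^{\eps/4}$ and Theorem \ref{count}(b) apply to every graph with independent edges.

Take two equal communities with edge probabilities $a\log n/n$ within and $b\log n/n$ between, where $a>b$. Exact recovery is impossible if $\sqrt a-\sqrt b<\sqrt2$ (Abbe, Bandeira and Hall, 2016), and is possible in polynomial time if $\sqrt a-\sqrt b>\sqrt2$ (Hajek, Wu and Xu, 2016). Deletion multiplies $a$ and $b$ by $1-\eps$. The communities can therefore be certified down to the same threshold, with a guarantee that does not assume a block model.

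\section*{Supplementary material}

\subsection*{S1. The dependence condition}

Write $\Ent f=\E f\log f-\E f\log\E f$. A subscript $\ell$ means conditioning on all features except $\ell$. Put $\mathcal E(f,g)=\sum_\ell\E\,\mathrm{Cov}_\ell(f,g)$.

Let $f$ be bounded between positive constants. For $\nu$ proportional to $f\mu$, condition \eqref{dep} says that $\E\,\Ent(f\mid X_S)\ge(\eps/\kappa)\Ent f$, where the expectation includes $S$. Divide by $\eps$ and let $\eps\to0$ to get $\Ent f\le\kappa\sum_\ell\E\,\Ent_\ell f$. Jensen's inequality, and expansion around $f=1$, give respectively
\begin{equation}\label{mlsi}
\Ent f\le\kappa\,\mathcal E(f,\log f),\qquad\mathrm{Var}\,g\le\kappa\,\mathcal E(g,g).
\end{equation}

\begin{proof}[Proof of Proposition \ref{class}]
(a) Let the features be independent, and expand $\KL(\nu_S\|\mu_S)$ by the chain rule. By convexity, the term of feature $\ell\in S$ can only increase if we condition on all earlier features instead of those in $S$. It then equals the term of $\ell$ in $\KL(\nu\|\mu)$. Averaging over $S$ gives \eqref{dep} with $\kappa=1$. Conversely, apply the variance bound in \eqref{mlsi} with $\kappa=1$ to a bounded function $g$ of feature $\ell$. It shows that $\E_\ell g$ is constant, so each feature is independent of the rest.

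(b) Expand by rows, and enlarge the conditioning from the retained parts of the earlier rows to the whole of those rows. Apply \eqref{dep} to each conditional row law and sum.

(c) Let $\lambda_0$ be the least eigenvalue of the covariance. Write $X=Y+W$ with independent Gaussian summands and $W\sim N(0,\lambda_0I)$. Extend $\nu$ to $(X,Y)$ using the conditional law of $Y$ given $X$ under $\mu$. Let $J=\KL(\nu\|\mu)<\infty$ and $J_Y=\KL(\nu_Y\|\mu_Y)$. Under $\mu$ the features are independent given $Y$, so (a) gives
\[
\E_S\KL(\nu_S\|\mu_S)\le J_Y+(1-\eps)(J-J_Y).
\]
In a standardized eigenbasis, $Y_k=\rho_kX_k+(1-\rho_k^2)^{1/2}Z_k$ with independent standard normal $Z_k$ and $\rho_k^2\le1-1/\kappa$. This channel factors through the Ornstein--Uhlenbeck channel with $\rho^2=1-1/\kappa$. By the Gaussian logarithmic Sobolev inequality (Gross, 1975), that channel contracts relative entropy by $\rho^2$. Hence $J_Y\le(1-1/\kappa)J$, and \eqref{dep} follows. For a coordinatewise map, pull the density $d\nu/d\mu$ back to the Gaussian vector. This preserves $J$, and data processing handles the marginals.
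\end{proof}

\subsection*{S2. Two data sets with a common subsample}

Let $(X^u)_{u\ge0}$ be the stationary Gibbs sampler for $\mu$: each feature is redrawn from its conditional law at the rings of its own rate one Poisson clock. Its semigroup $T_u$ is reversible, has Dirichlet form $\mathcal E$, and commutes with $\Gamma$. Put $u_0=-\log(1-\eps)$, and let $S$ be the set of features whose clocks do not ring before $u_0$. Then $S$ has the law of Section 2.1. Every update preserves $\mu$, so
\begin{equation}\label{link}
X^0_S=X^{u_0}_S,\qquad\text{and each of $X^0$, $X^{u_0}$ has law $\mu$ and is independent of $S$.}
\end{equation}
The next lemma is due to Mossel, Oleszkiewicz and Sen (2013). We include the proof to fix constants.

\begin{lemma}\label{rev}\rm
For $\mu\in\M_\kappa$, $u>0$ and $p=1-e^{-u/(2\kappa)}$, we have $\P(X^0\in A,X^u\in A')\ge\{\mu(A)\mu(A')\}^{1/p}$. Here $1/p\le2/\gamma$ if $u=u_0$, and $1/p\le6/\gamma$ if $u=u_0/3$.
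\end{lemma}

\begin{proof}
If $a\notin[0,1]$, then $|a|$ or $|1-a|$ exceeds one, so
\[
w\sinh w\le\frac{\sinh(aw)}{a}\,\frac{\sinh((1-a)w)}{1-a}.
\]
Let $q<1$, $q\ne0$. Apply this with $a=1/q$ to any two values $ce^{\pm w}$ of $f^q$. With \eqref{mlsi} it gives
\[
\Ent f^q\le\kappa\,\mathcal E(f^q,\log f^q)\le\frac{\kappa q^2}{q-1}\,\mathcal E(f^{q-1},f).
\]
For $f_v=T_vf$ and $q=q(v)=1-(1-p)e^{v/\kappa}$, it follows that
\[
\E f_v^q\cdot\frac{d}{dv}\log\|f_v\|_q=\frac{q-1}{\kappa q^2}\,\Ent f_v^q-\mathcal E(f_v^{q-1},f_v)\ge0 .
\]
The norm is continuous at $q=0$, and $q(u)=p/(p-1)$. The reverse H\"older inequality now gives $\E[g\,T_uf]\ge\|g\|_p\|f\|_p$ for $g\ge0$. Let $g=1_A$ and let $f$ decrease to $1_{A'}$. The bounds on $p$ follow from $1-(1-\eps)^b\ge b\eps$ for $0<b\le1$.
\end{proof}

For independent features there is a sharper coupling. Let $\eps\le1/2$ and let $\tau\in\Gamma$ be an involution, by which we mean $\tau^2=\mathrm{id}$. Obtain $X'$ from $X$ by applying $\tau$ to the features outside $S$. Each column law is invariant under $\tau$, so $(X,X')$ has the properties in \eqref{link}. Moreover,
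\begin{equation}\label{cube}
\P(X\in A,\ X'\in\tau A)\ge\mu(A)^{1/\eps}.
\end{equation}
To see this, generate $X$ from $Y\sim\mu$ by applying $\tau$ to the features marked by a uniform $\omega\in\{0,1\}^L$. Then $X'$ corresponds to $\omega'$, obtained by flipping each bit of $\omega$ with probability $\eps$. Given $Y$, the events $A$ and $\tau A$ are antipodal subsets of the cube, of the same measure $a(Y)$. For two sets of measure $a$, Borell's inequality says that $\omega$ lies in the first and $\omega'$ in the second with probability at least $a^{1/\eps}$ (Mossel et al., 2006). Jensen's inequality gives \eqref{cube}.

Write $A(\HH)=\{x:Q(x,\HH)\ge1-\delta\}$ and $\beta=(2\delta)^{\gamma/4}$. Note that $A(\sigma\HH)=\sigma A(\HH)$.

\begin{lemma}\label{sep}\rm
(a) If $\HH\cap\HH'=\emptyset$, then $\min\{\mu(A(\HH)),\mu(A(\HH'))\}\le\beta$.

(b) If $\kappa=1$, $\eps\le1/2$ and $\HH\cap\tau\HH=\emptyset$ for an involution $\tau\in\Gamma$, then $\mu(A(\HH))\le(2\delta)^{\eps/(1-\eps)}$.
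\end{lemma}

\begin{proof}
(a) Run $\A$ once on the common subsample in \eqref{link}. Its output has conditional law $Q(X^0,\cdot)$ given $X^0$, and $Q(X^{u_0},\cdot)$ given $X^{u_0}$. It misses $\HH$ or $\HH'$. If $a,a'$ are the two measures, Lemma \ref{rev} gives
\[
(aa')^{2/\gamma}\le\P\{X^0\in A(\HH),X^{u_0}\in A(\HH')\}\le\delta(a+a')\le2\delta .
\]
(b) The same argument with \eqref{cube} gives $a^{1/\eps}\le2\delta a$.
\end{proof}

\subsection*{S3. Proofs of Theorems \ref{whole} and \ref{clades}}

Suppose a clade $C$ contains $i$ but not $j$, where $i\sim j$, and let $\tau=(i\,j)$. Then $C$ and $\tau C$ intersect and are not nested, so no hierarchy contains both. In particular an unfaithful hierarchy is moved by some element of $\Gamma$. One random element can serve for all such hierarchies.

\begin{lemma}\label{inv}\rm
There is a random involution $\tau\in\Gamma$ with $\P(\tau H\ne H)\ge1/2$ for every unfaithful $H$.
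\end{lemma}

\begin{proof}
In each population independently, choose a uniform subset of even size and exchange its members along a uniform perfect matching. Let $C\in H$ split the population $G$, and let $M$ be the subset chosen in $G$. Put $C_0=C\cap G$ and $c=|C_0|$. Since $C_0\ne G$, the set $M\cap C_0$ is uniform among the subsets of $C_0$.

The event $F=\{\tau C_0=C_0\}$ forces $|M\cap C_0|$ to be even. The event $O=\{\tau C_0\cap C_0=\emptyset\}$ forces $C_0\subset M$. So each has probability at most $1/2$. If $\tau H=H$, then $\tau C$ equals $C$ or is disjoint from it. When $C\ne C_0$, the action of $\tau$ outside $G$ excludes one of these possibilities, and conditioning on that action proves the claim.

Now let $C=C_0$. If $c$ is even or $O$ is impossible, then $F\cup O$ forces even parity and we are done. Otherwise $c\ge3$ and $|G\setminus C|\ge3$. Let $O'$ be the event that $M\cap C$ consists of two individuals not matched to each other. Given $|M\cap C|=2$, the set $M\setminus C$ is nonempty with probability at least $3/4$. Therefore
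\[
\P(O')\ge\binom c2 2^{-c}\cdot\frac34\cdot\frac23\ge2^{-c}\ge\P(O).
\]
The events $F$ and $O'$ are disjoint and force even parity, so $\P(F)+\P(O)\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
We may assume $\delta<1/2$, so that the events $A(\{H\})$ are disjoint. If $H$ is unfaithful, compare it with a different copy $\sigma H$, $\sigma\in\Gamma$. Lemma \ref{sep}(a) gives $\mu(A(\{H\}))\le\beta$. Suppose these measures sum to more than $3\beta$. Collect unfaithful hierarchies until their total first exceeds $\beta$. That total is at most $2\beta$, so the remaining ones also have total above $\beta$. This contradicts Lemma \ref{sep}(a), and proves the bound $3\beta$ for all $\kappa$ and $\eps$.

Let $\kappa=1$ and $\eps\le1/2$. For an involution $\tau\in\Gamma$, let $\HH$ contain one member of each pair $\{H,\tau H\}$ with $\tau H\ne H$. Apply Lemma \ref{sep}(b) to $\HH$ and to $\tau\HH$. The probability that a hierarchy moved by $\tau$ has support at least $1-\delta$ is at most $2(2\delta)^{\eps/(1-\eps)}$. Averaging over the involution of Lemma \ref{inv} costs a further factor of two.
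\end{proof}

\begin{proof}[Proof of Theorem \ref{clades}]
Fix a false clade $C$. Put $\HH=\{H:C\in H\}$, $a=\mu(A(\HH))$ and $p=\E Q(X,\HH)$, and assume $a>0$. Since $\HH$ is disjoint from its image under a transposition in $\Gamma$, Lemma \ref{sep} gives $a\le\beta$. It gives $a\le2\delta$ when $\kappa=1$ and $\eps=1/2$.

Let $\nu=\mu(\cdot\mid A(\HH))$, so that $\KL(\nu\|\mu)=\log(1/a)$. A run contains $C$ with probability at least $1-\delta$ under $\nu$, and with probability $p$ under $\mu$. Let $h$ be the binary entropy. By \eqref{dep} and data processing,
\[
(1-\delta)\log(1/p)-h(\delta)\le(1-\gamma)\log(1/a),\qquad\text{so}\qquad\frac ap\le e^{h(\delta)/(1-\delta)}\,a^{(\gamma-\delta)/(1-\delta)}.
\]
If $\delta\le\gamma/2$, this is at most $4\beta^{\gamma/2}=4(2\delta)^{\gamma^2/8}$. If $\delta>\gamma/2$, that quantity exceeds 2, and $a/p\le2$ by Markov's inequality. When $\kappa=1$ and $\eps=1/2$ we get
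\[
\frac ap\le\sqrt{2\delta}\,\exp\left\{\frac{h(\delta)+(\delta/2)\log(1/(2\delta))}{1-\delta}\right\}.
\]
The exponent increases on $(0,1/20]$ and is below $0.27<\log\sqrt2$ at $1/20$. Summing over $C$ proves both claims.
\end{proof}

\subsection*{S4. Proof of Theorem \ref{count}}

\begin{lemma}\label{geom}\rm
(a) $s(H)\le3\max_{\sigma\in\Gamma}d(H,\sigma H)$.

(b) There are $n\times n$ matrices $\Pi_H$ such that the entrywise distance $\rho(H,H')=\|\Pi_H-\Pi_{H'}\|_1$ is invariant under relabelling, $\rho\le6d$, and $s(H)\le8\max_{\sigma\in\Gamma}\rho(H,\sigma H)$.
\end{lemma}

\begin{proof}
(a) Take a maximal disjoint family of triples $(i,j,k)$ of distinct individuals such that $i\sim j$ and some clade contains $i,k$ but not $j$. Removing them leaves no false clade, so there are at least $s(H)/3$ triples. Let $\sigma$ exchange $i$ and $j$ in each. Then $H$ and $\sigma H$ differ on every triple.

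(b) Add $[n]$ as a root, and order the children of each clade independently and uniformly. This puts the individuals in a random linear order. Let $\Pi_H(i,j)$ be the probability that $j$ immediately follows $i$. The order induced on $I\subset[n]$ has the law associated with $H|_I$. Deleting one individual from a linear order changes at most three entries of its successor matrix. Hence $\rho\le6d$.

Let $\bar\Pi$ be the average of $\Pi_{\sigma H}$ over $\Gamma$. Call $i$ good if row $i$ of $\Pi_H-\bar\Pi$ has norm below $1/8$. At most $8\max_\sigma\rho(H,\sigma H)$ individuals are not good. It remains to show that no clade separates two good individuals $i\sim j$.

Suppose a clade contains $i$ but not $j$. Then so does the smallest clade $C$ containing $i$. Let $C$ have $k\ge2$ children, and put $U=C\setminus\{i\}$. Summing entries over $U$, we have $\Pi_H(i,U)=1-1/k$. By reversal symmetry, $j$ immediately precedes the interval $C$ with probability at most $1/2$, and this event is independent of the order inside $C$. So $\Pi_H(j,U)\le(1-1/k)/2$, and $\Pi_H(i,U)-\Pi_H(j,U)\ge1/4$. But $(i\,j)$ fixes $U$, so $\bar\Pi(i,U)=\bar\Pi(j,U)$. This contradicts goodness.
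\end{proof}

Call $(H,r)$ a \emph{witness} at $x$ if $Q(x,\B(H,r))\ge1-\delta$ and $s(H)>\Lambda r$. We must show that a witness exists with probability at most $\alpha$.

\begin{proof}[Proof of part (a)]
Fix an involution $\tau\in\Gamma$. Let $E_\tau$ be the set of $x$ for which some $(H,r)$ has $Q(x,\B(H,r))\ge1-\delta$ and $d(H,\tau H)>4r$. At each such $x$ choose the first such pair in a fixed enumeration. Since $\tau E_\tau=E_\tau$, inequality \eqref{cube} shows that $X,X'\in E_\tau$ with probability at least $\mu(E_\tau)^2$. On this event let $(H,r)$ and $(H',r')$ be the chosen pairs.

Put $G_1=\A(X_S)$ and $G_2=\A(X_{S^c})$. Both have law $Q(X,\cdot)$ given $X$. Both $G_1$ and $\tau G_2$ have law $Q(X',\cdot)$ given $X'$. Suppose that $G_1,G_2\in\B(H,r)$ and $G_1,\tau G_2\in\B(H',r')$. Following the paths $H,G_1,\tau G_2,\tau H$ and $H',G_1,G_2,\tau H'$ gives
\[
d(H,\tau H)\le2r+2r',\qquad d(H',\tau H')\le2r+2r'.
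\]
This is impossible for the pair with the larger radius. So one of the four inclusions fails, and $\mu(E_\tau)^2\le4\delta\mu(E_\tau)$.

Now let $(H,r)$ be a witness at $x$. By Lemma \ref{geom}(a), $d(H,\sigma_0H)>16r$ for some $\sigma_0\in\Gamma$. For every $\sigma\in\Gamma$, one of $\sigma H$ and $\sigma\sigma_0H$ is farther than $8r$ from $H$. A uniform $\sigma$ therefore has $d(H,\sigma H)>8r$ with probability at least $1/2$. Every element of $\Gamma$ is a product of two involutions in $\Gamma$. Fix such factorizations, and let $\tau$ be one of the two factors of $\sigma$, chosen fairly. By the triangle inequality, $x\in E_\tau$ with probability at least $1/4$. Hence a witness exists with probability at most $4\,\E\mu(E_\tau)\le16\delta$.
\end{proof}

\begin{proof}[Proof of part (b)]
\emph{Step 1: reduction to one scale.} Let $U_k=A(\{s\le k\})$ and $V_k=A(\{s>k\})$. Let $m$ be the least integer with $\mu(U_m)>\beta$. By Lemma \ref{sep}(a), $\mu(U_{m-1}\cup V_m)\le2\beta\le\alpha/2$. Let $A$ be the set of points outside $U_{m-1}\cup V_m$ that have a witness. It is $\Gamma$-invariant. We assume $\mu(A)\ge\alpha/2$ and derive a contradiction.

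By \eqref{lip}, a witness at a point of $A$ has $|s(H)-m|\le r$. Hence $m>0$,
\[
s(H)\ge M:=\frac{\Lambda m}{\Lambda+1},\qquad r\le r_0:=\frac m{\Lambda-1}.
\]
For $x\in A$, let $W(x)$ be the nonempty set of $H$ with $s(H)\ge M$ and $Q(x,\B(H,r_0))\ge1-\delta$. Then $W(\sigma x)=\sigma W(x)$ for $\sigma\in\Gamma$.

\emph{Step 2: extension from $A$ to most data sets.} Put
\[
u=u_0/3,\qquad\eta=\gamma/400,\qquad c=(\alpha\eta/2)^{6/\gamma},\qquad R=M/16,
\]
so that $\delta\le\eta c^2$. Let $h=T_u1_A$ and $G=\{h\ge c\}$. Lemma \ref{rev} gives $\{\mu(A)\mu(G^{\mathsf c})\}^{6/\gamma}\le c$, so $\mu(G^{\mathsf c})\le\eta$.

The kernel $e^{-\rho/R}$ is a product of Laplace kernels and so is positive semidefinite. Choose unit vectors $\Psi(H)$ with $\langle\Psi(H),\Psi(H')\rangle=e^{-\rho(H,H')/R}$. Let $f(x)$ be the average of $\Psi$ over $W(x)$ for $x\in A$, and zero elsewhere. Define $F=T_uf/h$ on $G$ and $F=0$ elsewhere. Then $\|F\|\le1$.

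\emph{Step 3: $F$ is nearly constant.} Given the Gibbs path, draw $H$ uniformly from $W(X^0)$ when $X^0\in A$, and independently $H'$ uniformly from $W(X^{3u})$ when $X^{3u}\in A$. By reversibility and the Markov property,
\[
\E\langle F(X^u),F(X^{2u})\rangle=\E\big[w\,e^{-\rho(H,H')/R}\big],\qquad w=\frac{1_A(X^0)1_G(X^u)1_G(X^{2u})1_A(X^{3u})}{h(X^u)h(X^{2u})}.
\]
Here $0\le w\le c^{-2}$ and $\E w=\P(X^u,X^{2u}\in G)\in[1-2\eta,1]$. Run $\A$ on the common subsample in \eqref{link}. If $d(H,H')>2r_0$, the output misses $\B(H,r_0)$ or $\B(H',r_0)$. Hence
\[
\P\{X^0,X^{3u}\in A,\ d(H,H')>2r_0\}\le2\delta .
\]
Since $\rho\le6d$ and $\Lambda=2400/\gamma$, we obtain
\[
1-\E\langle F,T_uF\rangle\le2\eta+\frac{2\delta}{c^2}+\frac{12r_0}R\le4\eta+\frac{192(\Lambda+1)}{\Lambda(\Lambda-1)}<\frac\gamma{10}.
\]
The variance bound in \eqref{mlsi}, applied to each coordinate of $F$, gives
\[
1-\E\langle F,T_uF\rangle\ge(1-e^{-u/\kappa})(1-\|\E F\|^2)\ge\frac\gamma3(1-\|\E F\|^2).
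\]
Thus $\|\E F\|^2>0.7$.

\emph{Step 4: symmetry.} By construction $\E F=\sum_H\pi(H)\Psi(H)$, where $\pi$ is a $\Gamma$-invariant measure of mass at most one on $\{s\ge M\}$. Therefore, with $\sigma$ uniform in $\Gamma$,
\[
\|\E F\|^2=\sum_{H,H'}\pi(H)\pi(H')\,\E_\sigma e^{-\rho(H,\sigma H')/R}.
\]
If $s(H)\ge M$, Lemma \ref{geom}(b) gives $\sigma_0\in\Gamma$ with $\rho(H,\sigma_0H)\ge2R$. By invariance and the triangle inequality, $\rho(H,\sigma H')+\rho(H,\sigma_0\sigma H')\ge2R$ for every $\sigma$. So at least half of the elements $\sigma$ have $\rho(H,\sigma H')\ge R$. Hence $\|\E F\|^2\le(1+e^{-1})/2<0.7$, a contradiction.
\end{proof}

\subsection*{S5. Proofs of Proposition \ref{mc} and Theorem \ref{free}}

\begin{proof}[Proof of Proposition \ref{mc}]
Let $k\ge0$ be the largest integer with $\psi((k+1)/(N+1))\le\alpha$. If there is none, the first claim is trivial. Otherwise $k<N$. Given $(X,H_0)$, the count $D$ is binomial with parameter $q=1-Q(X,\{H_0\})$. So $\{D\le k\}$ can be represented as $\{q<W\}$, where $W$ is the $(k+1)$th smallest of $N$ uniform variables independent of $(X,H_0)$. By Theorem \ref{whole} and concavity, the error probability is at most $\E\psi(W)\le\psi(\E W)\le\alpha$.

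For the second claim, let $r^*$ be the least $r$ with $Q(X,\B(H_0,r))\ge1-\delta$. Then $\P(\hat r<r^*)\le(1-\delta)^N$, and Theorem \ref{count} applies to $(H_0,r^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Part (a) follows from a union bound and from $\hat r\le\sum_{b=0}^Nd(H_b,H^*)$.

For (b), let $\A$ recover the target at rate $u$ with worst-case error $\eta\to0$. Shuffling its input does not increase $\eta$. Let $S'$ be the set observed at rate $u'$, and put $1-\eps=u/u'$. Given $S'$, apply the unanimity rule to $x_S\mapsto\A(x_{S\cap S'})$, with $N\to\infty$ and $N\eta\to0$. Its level over $\M_\kappa$ is $\psi(1/(N+1))\to0$. The set $S\cap S'$ has rate $u$, so all runs return the target with probability at least $1-(N+1)\eta$.
\end{proof}

\subsection*{S6. Proof of Theorem \ref{price}}

(a) For $z_i=1$ and $z_j=-1$, obtain $\P_{z,i,j}$ from $\P_z$ by giving rows $i$ and $j$ the law $N(0,I+(\kappa-1)vv^\top)$. This law is in $\M_\kappa$ by Proposition \ref{class}, and under it $i\sim j$. If $z'$ exchanges the two signs, then $\P_{z',j,i}=\P_{z,i,j}$, and $H_z,H_{z'}$ are distinct and unfaithful. By honesty, the average of $\P_{z,i,j}(\hat H=H_z)$ over $(z,i,j)$ is at most $\alpha/2$.

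Fix $t'>t$, let $\phi$ be the standard normal density, and put
\[
Y_k=z_k\langle v,X_k\rangle,\qquad g(y)=1\{t'<y\le\theta\}\,\frac{\phi(y/\sqrt\kappa)}{\sqrt\kappa\,\phi(y-\theta)}.
\]
Then $d\P_{z,i,j}/d\P_z\ge g(Y_i)g(Y_j)$. Under $\P_z$ the $Y_k$ are independent $N(\theta,1)$. Also $\E g(Y_k)\to b:=\bar\Phi(t'/\sqrt\kappa)$ and $\sup g\le e^{(\theta-t')^2/2}=o(n)$. The averages of $g(Y_k)$ over the two groups thus converge to $b$ in $L^2$, and their product converges to $b^2$ in $L^1$, uniformly in $z$. Hence
\[
\alpha/2\ge b^2\min_z\P_z(\hat H=H_z)-o(1).
\]
Let $t'$ decrease to $t$.

(b) Put $\lambda=\sqrt{2\log n}$. Given $S$, two individuals from different groups are sorted wrongly with probability at most $e^{-\theta^2|S|/L}$. The failure probability of one run is therefore at most
\[
n^2e^{-\theta^2}\{1+\eps(e^{\theta^2/L}-1)\}^L\le\exp\{\lambda^2-\theta^2+(1+o(1))\eps\theta^2\}=e^{-(t+o(1))\lambda}.
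\]
Let $(c,k)=(3,4\kappa)$ in the first case of the theorem and $(c,k)=(4,1)$ in the second. For large $n$, Section S3 shows that Theorem \ref{whole}, and hence Proposition \ref{mc}, holds with $c(2\delta)^{\eps/k}$ in place of $\psi(\delta)$. The choice $N+1=\lceil2(c/\alpha)^{k/\eps}\rceil$ thus gives level $\alpha$, and
\[
\log(N+1)=\frac{k\log(c/\alpha)}{t}\,\lambda+O(1).
\]
So $N=n^{o(1)}$. Since $t^2>k\log(c/\alpha)$, Theorem \ref{free}(a) shows that all runs return $H_z$ with probability tending to one. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abbe, E., Bandeira, A. and Hall, G. (2016). Exact recovery in the stochastic block model. \emph{IEEE Trans. Inf. Theory} 62.

Aw, A., Spence, J. and Song, Y. (2024). A simple and flexible test of sample exchangeability with applications to statistical genomics. \emph{Ann. Appl. Stat.} 18.

Barber, R., Cand\`es, E., Ramdas, A. and Tibshirani, R. (2021). Predictive inference with the jackknife+. \emph{Ann. Statist.} 49.

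Ben-David, S., von Luxburg, U. and P\'al, D. (2006). A sober look at clustering stability. \emph{COLT}.

Borell, C. (1982). Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180.

Caputo, P., Chen, Z. and Parisi, D. (2025). Factorizations of relative entropy using stochastic localization. arXiv:2503.19419.

Caputo, P., Menz, G. and Tetali, P. (2015). Approximate tensorization of entropy at high temperature. \emph{Ann. Fac. Sci. Toulouse} 24.

Caputo, P. and Parisi, D. (2021). Block factorization of the relative entropy via spatial mixing. \emph{Comm. Math. Phys.} 388.

Caputo, P. and Salez, J. (2024). Entropy factorization via curvature. arXiv:2407.13457.

Chen, X. and Yang, Y. (2021). Cutoff for exact recovery of Gaussian mixture models. \emph{IEEE Trans. Inf. Theory} 67.

Chen, Y. and Gao, L. (2026). Selective inference for clustering under unknown covariance. arXiv:2610.17458.

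Dwork, C. and Lei, J. (2009). Differential privacy and robust statistics. \emph{STOC}.

Efron, B., Halloran, E. and Holmes, S. (1996). Bootstrap confidence levels for phylogenetic trees. \emph{PNAS} 93.

Felsenstein, J. (1985). Confidence limits on phylogenies: an approach using the bootstrap. \emph{Evolution} 39.

Gao, L., Bien, J. and Witten, D. (2024). Selective inference for hierarchical clustering. \emph{JASA} 119.

Gross, L. (1975). Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97.

Hajek, B., Wu, Y. and Xu, J. (2016). Achieving exact cluster recovery threshold via semidefinite programming. \emph{IEEE Trans. Inf. Theory} 62.

Hartigan, J. (1969). Using subsample values as typical values. \emph{JASA} 64.

Hur, Y., Nath, A. and Allen, G. (2026). Inference for clustering: conformal sets for cluster labels. arXiv:2604.03488.

Kimes, P., Liu, Y., Hayes, D. and Marron, J. (2017). Statistical significance for hierarchical clustering. \emph{Biometrics} 73.

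Kleijn, B. and van Waaij, J. (2021). Confidence sets in a sparse stochastic block model with two communities of unknown sizes. arXiv:2108.07078.

Liu, Y., Hayes, D., Nobel, A. and Marron, J. (2008). Statistical significance of clustering for high-dimension, low-sample size data. \emph{JASA} 103.

Meil\u{a}, M. and Zhang, H. (2021). Distribution free optimality intervals for clustering. arXiv:2107.14442.

Meinshausen, N. and B\"uhlmann, P. (2010). Stability selection. \emph{JRSS B} 72.

Mossel, E., O'Donnell, R., Regev, O., Steif, J. and Sudakov, B. (2006). Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} 154.

Mossel, E., Oleszkiewicz, K. and Sen, A. (2013). On reverse hypercontractivity. \emph{Geom. Funct. Anal.} 23.

Ndaoud, M. (2022). Sharp optimal recovery in the two component Gaussian mixture model. \emph{Ann. Statist.} 50.

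Neufeld, A., Dharamshi, A., Gao, L. and Witten, D. (2024). Data thinning for convolution-closed distributions. \emph{JMLR} 25.

Shah, R. and Samworth, R. (2013). Variable selection with error control: another look at stability selection. \emph{JRSS B} 75.

Suzuki, R. and Shimodaira, H. (2006). Pvclust: an R package for assessing the uncertainty in hierarchical clustering. \emph{Bioinformatics} 22.

Valk, M. and Cybis, G. (2018). U-statistical inference for hierarchical clustering. arXiv:1805.12179.

Vogt, M. and Schmid, M. (2017). Clustering with statistical error control. arXiv:1702.02643.
\par}

\end{document}
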